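# A short proof of the circuit description of conic divisorial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsushita showed that the region parametrizing the conic divisorial ideals of a toric ring is cut out by one pair of strict inequalities for each circuit of the ray generators. We prove this from the definitions, using a single affine dependence. The proof needs no matroid duality, no face structure of zonotopes and no separation theorem. We then give direct proofs of his counting formula and his results on signed posets.

## 1. The theorem

Let $v_1,\dots,v_n\in\mathbb Z^d$ be the primitive ray generators of a strongly convex cone $\sigma$. Let $A$ be the $d\times n$ matrix with these columns, and let $R=\Bbbk[\sigma^\vee\cap\mathbb Z^d]$.

The divisor class group is $\operatorname{Cl}(R)=\mathbb Z^n/A^T\mathbb Z^d$, where $a\in\mathbb Z^n$ represents the divisorial ideal spanned by the monomials $t^m$ with $A^Tm\ge a$ [BG, §4.F]. The class $[a]$ is *conic* if $a=\lceil A^Ty\rceil$ for some $y\in\mathbb R^d$. Let

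$$\pi:\mathbb R^n\longrightarrow \mathbb R^n/A^T\mathbb R^d=\operatorname{Cl}(R)\otimes\mathbb R$$

be the quotient map, and put $\mathcal W=\pi([0,1)^n)$. Since $a=\lceil A^Ty\rceil$ means $a-A^Ty\in[0,1)^n$, the class $[a]$ is conic exactly when $\pi(a)\in\mathcal W$ (cf. [Br]).

A *relation* is a vector $c\in\mathbb R^n$ with $Ac=0$. It defines a linear form $c^*$ on $\operatorname{Cl}(R)\otimes\mathbb R$ by $c^*(\pi(u))=c\cdot u$. Write $|c^+|$ for the sum of its positive entries and $-|c^-|$ for the sum of its negative entries.

A *circuit vector* is a nonzero relation of inclusion-minimal support. These supports are the circuits of the matroid of $v_1,\dots,v_n$, and each determines its circuit vector up to a scalar.

**Theorem 1** (Matsushita [M2, Theorem 3.2]). *We have*

$$\mathcal W=\{z:\ -|c^-|<c^*(z)<|c^+|\ \text{ for every circuit vector } c\}.$$

*Moreover $\mathcal W=\pi((0,1)^n)$, and each of these inequalities defines a facet of the closure of $\mathcal W$.*

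Rescaling $c$ does not change its pair of inequalities. So one may use one primitive integer vector for each circuit, as [M2] does.

### Previous proofs

The case of Hibi rings is due to Higashitani–Nakajima [HN] and Matsushita [M1]. The general proof in [M2] rests on five facts:

1. $\mathcal W$ is the interior of the zonotope $\pi([0,1]^n)$, which is quoted from [M1].
2. The images of the unit vectors under $\pi$ represent the dual matroid.
3. Circuits are the complements of the hyperplanes of the dual matroid.
4. Matroid hyperplanes classify the facets of a zonotope [B+, Proposition 2.2.2].
5. A polytope is the intersection of its facet half-spaces.

There is also a classical route, not taken in [M2]. The displayed equality follows from Rockafellar's theorem of the alternative for intervals ([R1], [R2, Theorem 22.6]), which is Lemma 2 below. The usual proofs of that theorem combine a separation or elimination argument with the decomposition of a relation into sign-compatible circuit vectors. Minty [Mi] devoted a paper to proving it by elementary linear algebra.

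### What is new

The contribution is the proof of Theorem 1 in Section 2, which quotes no result. It replaces the five facts above, and both stages of the usual classical route, by one observation:

> If a fibre of $\pi$ misses the cube, then its projection to a minimal set of coordinates witnessing this is a hyperplane.

The normal of that hyperplane gives the violated inequality and automatically has minimal support. The argument applies directly to the half-open cube, so closures and interiors play no part in proving the equality.

The device behind the observation is the one Radon [Ra] used to prove Helly's theorem. Minimal inconsistent systems go back to Carver [Ca], and Helly's theorem was applied to two-sided linear inequalities in [RS]. I claim no priority for this device or for Lemma 2. I know [Mi] only through its abstract, so I cannot exclude an overlap with its method.

Section 3 treats the other main results of [M2]. It is not needed for Theorem 1.

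## 2. The proof

**Lemma 2.** *Let $b\in\mathbb R^n$, and let $B=I_1\times\dots\times I_n$ be a product of nonempty intervals. If $X=b+A^T\mathbb R^d$ misses $B$, then some circuit vector $c$ satisfies $c\cdot b\notin c\cdot B:=\{c\cdot u:u\in B\}$.*

*Proof.* For $S\subseteq\{1,\dots,n\}$, let $X_S$ and $B_S$ be the projections of $X$ and $B$ to $\mathbb R^S$. Choose $S$ minimal with $X_S\cap B_S=\emptyset$. Then $S\neq\emptyset$. By minimality, for each $j\in S$ there is a point $p_j\in X_S$ whose $i$-th coordinate lies in $I_i$ for all $i\in S\setminus\{j\}$.

The points $p_j$ are affinely independent. Otherwise, separating the positive and negative coefficients of an affine dependence gives disjoint sets $J,K\subseteq S$ and a point

$$p\in\operatorname{conv}\{p_j:j\in J\}\cap\operatorname{conv}\{p_k:k\in K\}.$$

Each $i\in S$ is absent from $J$ or from $K$, so the $i$-th coordinate of $p$ is a convex combination of numbers in $I_i$. Thus $p\in X_S\cap B_S$, a contradiction.

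Hence $\dim X_S\ge|S|-1$. As $X_S$ misses $B_S$, it is a hyperplane in $\mathbb R^S$. The vectors normal to it are exactly the relations supported in $S$. These relations therefore form a line, so any nonzero one, $c$, is a circuit vector. Finally, $X_S=\{u\in\mathbb R^S:c\cdot u=c\cdot b\}$ misses $B_S$, which says that $c\cdot b\notin c\cdot B$. ∎

*Proof of Theorem 1.* Let $B$ be $[0,1)^n$ or $(0,1)^n$. By strong convexity, every nonzero relation $c$ has entries of both signs. So for either choice of $B$, the set $c\cdot B$ is the open interval $(-|c^-|,|c^+|)$.

If $z\in\pi(B)$, then $c^*(z)\in c\cdot B$ for every circuit vector $c$. If $z=\pi(b)\notin\pi(B)$, then Lemma 2 gives a circuit vector with $c^*(z)=c\cdot b\notin c\cdot B$. This proves both descriptions of $\mathcal W$.

For the facets, write the system as $c^*(z)<|c^+|$, with $c$ running over the finitely many primitive integer circuit vectors of either sign. Fix $c$, and put $u_i=1,0,\tfrac12$ according as $c_i$ is positive, negative or zero. Every $c'$ in the system satisfies $c'\cdot u\le|c'^+|$. Equality holds exactly when each nonzero entry of $c'$ has the same sign as the corresponding entry of $c$. By minimality of supports, this means $c'=c$. So at $\pi(u)$ the inequality for $c$ becomes an equality and all the others hold strictly. It therefore defines a facet. ∎

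## 3. The other results of [M2]

### 3.1 The number of conic classes

Let $r=\operatorname{rank}A$. For $S\subseteq\{1,\dots,n\}$, let $g(S)$ be the greatest common divisor of the $r\times r$ minors of the columns indexed by $S$. Put $g(S)=0$ if these columns have rank less than $r$.

**Proposition 3** ([M2, Corollary 3.5]). *The number of conic classes is $\sum_S(-1)^{|S|-r}g(S)$.*

We use the standard Euler characteristic count for toric arrangements (cf. [ERS], [Mo], [M2, Remark 3.6]), without Ehrhart or Tutte polynomials.

*Proof.* After a change of basis of $\mathbb Z^d$, all $v_i$ lie in $\mathbb Z^r\times0$. This changes neither $A^T\mathbb Z^d$ nor $g$, so we may assume $d=r$.

The hyperplanes $v_i\cdot y=k$, for $k\in\mathbb Z$, cut $\mathbb R^r$ into bounded convex cells. They induce a finite cell decomposition of $\mathbb T=\mathbb R^r/\mathbb Z^r$. The $r$-cells in $\mathbb R^r$ are the nonempty sets

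$$\{y:a-A^Ty\in(0,1)^n\},\qquad a\in\mathbb Z^n,$$

and translation by $x\in\mathbb Z^r$ adds $A^Tx$ to $a$. Since $\mathcal W=\pi((0,1)^n)$, the $r$-cells of $\mathbb T$ correspond bijectively to the conic classes.

The subgroup $\mathbb T_S=\{y\in\mathbb T:v_i\cdot y\in\mathbb Z\text{ for all }i\in S\}$ is a subcomplex with Euler characteristic $g(S)$. Indeed, if $S$ has rank $r$, it is finite of order $[\mathbb Z^r:\sum_{i\in S}\mathbb Zv_i]=g(S)$. Otherwise it is a finite disjoint union of tori of positive dimension.

For a cell $D$, put $J(D)=\{i:D\subseteq\mathbb T_{\{i\}}\}$. Then

$$\sum_S(-1)^{|S|}g(S)=\sum_D(-1)^{\dim D}\sum_{S\subseteq J(D)}(-1)^{|S|}.$$

The inner sum is $1$ if $J(D)=\emptyset$, that is, if $\dim D=r$. It is $0$ otherwise. ∎

### 3.2 Signed posets

Let $\chi_1,\dots,\chi_d$ be the standard basis of $\mathbb Z^d$. Suppose each $v_i$ is a *halfedge* $\pm\chi_j$, a *positive edge* $\pm(\chi_j-\chi_k)$, or a *negative edge* $\pm(\chi_j+\chi_k)$. These form a signed graph $\Gamma$ on $\{1,\dots,d\}$. The toric ring of a signed poset is of this kind, with $\Gamma$ its Hasse diagram.

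As in [M2], assume that $\Gamma$ is connected. We index the coordinates of $\mathbb R^n$ by its edges and halfedges. A circle (cycle) is *negative* if it has an odd number of negative edges, and *positive* otherwise.

Choose a spanning tree $T$ and define $F$ as follows.

- **Case 1:** $\Gamma$ has no halfedge and no negative circle. Let $F=T$.
- **Case 2:** $\Gamma$ has a halfedge. Let $F$ be $T$ together with a halfedge.
- **Case 3:** $\Gamma$ has a negative circle but no halfedge. Let $F$ be $T$ together with an edge that closes a negative circle $N$.

Let $\epsilon_1,\dots,\epsilon_t$ be the columns of $A$ outside $F$.

**Proposition 4** ([M2, Proposition 4.4 and Theorem 4.5]). *For each $i$ there is a unique relation $c_i$ supported in $F\cup\{\epsilon_i\}$ with $c_i(\epsilon_i)=1$, and it is integral. The map*

$$u\longmapsto(c_1\cdot u,\dots,c_t\cdot u),$$

*supplemented in Case 3 by $\sum_{e\in N}u(e)\bmod 2$, identifies $\operatorname{Cl}(R)$ with $\mathbb Z^t$ in Cases 1 and 2, and with $\mathbb Z^t\oplus\mathbb Z/2$ in Case 3.*

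The weights of $R$ are the images of the unit vectors under this map.

*Proof.* Change the signs of coordinates of $\mathbb Z^d$ to make every edge of $T$ positive. This preserves the signs of circles. An edge now closes a negative circle with $T$ exactly when it is negative. So there is no negative edge in Case 1, and the required edge exists in Case 3.

The tree $T$ is a basis of the lattice of integer vectors with coordinate sum $0$. Halfedges have sum $\pm1$, and negative edges have sum $\pm2$. In the three cases, $F$ is therefore a basis of the sum-zero lattice, of $\mathbb Z^d$, and of the even-sum lattice. In each case this lattice contains every column of $A$, which gives the $c_i$.

The map $u\mapsto(u|_F,c_1\cdot u,\dots,c_t\cdot u)$ is a unitriangular automorphism of $\mathbb Z^n$. It takes $A^T\mathbb Z^d$ onto $A_F^T\mathbb Z^d\oplus0$, where $A_F$ consists of the columns in $F$. Hence

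$$\operatorname{Cl}(R)\cong(\mathbb Z^F/A_F^T\mathbb Z^d)\oplus\mathbb Z^t.$$

In Cases 1 and 2 the first summand vanishes, because $F$ is part of a basis of $\mathbb Z^d$. In Case 3 it has order $|\det A_F|=2$. The surjection $u\mapsto\sum_{e\in N}u(e)\bmod2$ kills $A_F^T\mathbb Z^d$, because every vertex lies on zero or two edges of $N$. It therefore identifies this summand with $\mathbb Z/2$. ∎

The $c_i$ are circuit vectors. Every relation satisfies

$$c=\sum_i c(\epsilon_i)\,c_i, \tag{1}$$

since the difference is a relation supported in $F$.

To state the inequalities in terms of $\Gamma$, we use Zaslavsky's list of the circuits of a signed graph [Za], as [M2] does. The circuits are exactly the subgraphs below, where connecting paths may have length zero. Each comes with a *canonical walk*.

| Circuit | Canonical walk |
|---|---|
| a positive circle | once around |
| two negative circles joined by a path | once around each circle, and both ways along the path |
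| a negative circle joined to a halfedge by a path | from the halfedge, around the circle, and back to the halfedge |
| two halfedges joined by a path | from one halfedge to the other |

Give the steps of the walk coefficients $\pm1$ so that consecutive vectors cancel at the vertex between them. Let $w^\pm$ be the number of steps with coefficient $\pm1$. In the first two types the walk is closed and traverses negative edges an even number of times, so its last and first steps also cancel. In the last two types it begins and ends with halfedges.

Adding the coefficients on each edge and halfedge therefore gives a relation $c$ supported in the circuit. Some edge or halfedge is traversed just once, so $c$ is a primitive circuit vector. Its support is then the whole circuit, so anything traversed twice receives the same coefficient both times. Thus $|c^\pm|=w^\pm$. By (1), Theorem 1 becomes

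$$\mathcal W=\Big\{z\in\mathbb R^t:\ -w^-<\sum_i c(\epsilon_i)z_i<w^+\ \text{ for every circuit}\Big\}.$$

Up to the choice of sign of each coordinate $z_i$, this is [M2, Theorem 4.9]. In type $A$ it is [M2, Theorem 5.3].

**Proposition 5** ([M2, Theorem 4.7]). *$R$ is $\mathbb Q$-Gorenstein if and only if $w^+=w^-$ for every circuit. It is Gorenstein if and only if, in addition, $\Gamma$ has no negative circle of odd length.*

*Proof.* The ring $R$ is Cohen–Macaulay with canonical class $[\mathbf 1]$, where $\mathbf 1=(1,\dots,1)$ [BG, Chapter 6]. By Proposition 4 and (1), this class is torsion exactly when $c\cdot\mathbf 1=w^+-w^-$ vanishes for every circuit. If, in addition, all negative circles have even length, then $|N|$ is even in Case 3, and $[\mathbf 1]=0$ in every case.

Conversely, suppose $\mathbf 1=A^Tx$ with $x\in\mathbb Z^d$. Then $x$ has opposite parities at adjacent vertices, so every circle has even length. ∎

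### 3.3 Acyclic orientations

Suppose now that $\Gamma$ is connected and of type $A$, so that every column has the form $e=\chi_k-\chi_j$. For an orientation $O$ of $\Gamma$, put $a_O(e)=1$ if $O$ directs $e$ from $j$ to $k$, and $a_O(e)=0$ otherwise. By Proposition 4, $\operatorname{Cl}(R)$ is torsion-free, so the conic classes are the lattice points of $\mathcal W$.

**Proposition 6** ([M2, Theorem 5.4]). *Fix a vertex $q$. Then $O\mapsto[a_O]$ is a bijection from the acyclic orientations with unique source $q$ to the conic classes.*

We use the source-to-sink flips of [Pr] and the fractional-part map of [DMR]. They replace the Tutte polynomial count and the chip-firing lemma used in [M2].

*Proof.* If $y\in[0,1)^d$ increases strictly along the arcs of $O$, then $\lceil A^Ty\rceil=a_O$. Such a $y$ exists for every acyclic $O$, so $[a_O]$ is conic.

*Surjectivity.* Since $\mathcal W=\pi((0,1)^n)$, every conic class is represented by some $\lceil A^Ty\rceil$ with no entry of $A^Ty$ an integer. Replacing $y$ by its vector of fractional parts preserves the class. Adjacent vertices then have distinct values in $[0,1)$, so the class is $[a_O]$ for an acyclic $O$.

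While there is a source $j\ne q$, reverse all arcs at $j$. This preserves acyclicity and adds $A^T\chi_j$ to $a_O$, so it preserves the class. Let $x_j$ count the flips made so far at $j$. Then $x_q=0$, and $A^Tx$ is a difference of two $0/1$ vectors. Hence $x_j\le\operatorname{dist}(q,j)$. So the process stops, and then $q$ is the only source.

*Injectivity.* Let $O$ and $O'$ be acyclic with unique source $q$, and suppose $a_O-a_{O'}=A^Tx$. Let $U$ be the set of vertices where $x$ is largest. The equation forces $O'$ to direct every edge between $U$ and its complement out of $U$. So $U$ contains a source of $O'$, and $q\in U$. Exchanging $O$ and $O'$ shows that $x$ is also smallest at $q$. Thus $x$ is constant, $A^Tx=0$, and $O=O'$. ∎
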